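# Minimal surfaces in para-complex hyperbolic space for all Hitchin representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rungi and Tamburelli constructed equivariant minimal surfaces in the para-complex hyperbolic space $\mathbb H^{2m}_\tau$ from cyclic $\mathrm{SL}(2m+1,\mathbb R)$-Higgs bundles. We remove the cyclicity hypothesis on the Hitchin component. Every Hitchin representation preserves a properly embedded conformal harmonic surface in $\mathbb H^{2m}_\tau$, which is bounded by the limit curve and has a Frenet splitting. This follows from an existence and uniqueness theorem for harmonic maps, valid for all strongly irreducible representations that preserve a properly convex domain.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of Euler characteristic $\chi<0$. Let $\Gamma=\pi_1\Sigma$ and $V=\mathbb R^N$, with $N\ge3$. The para-complex hyperbolic space $\mathbb H=\mathbb H^{N-1}_\tau$ consists of the pairs formed by a line and a transverse hyperplane of $V$. Its boundary at infinity consists of the incident pairs [RT, §2.4]. We use the model of rank-one projectors
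$$\mathbb H=\{v\otimes\varphi:\ v\in V,\ \varphi\in V^*,\ \varphi(v)=1\}\subset\operatorname{End}V,\qquad g(A,B)=-\tfrac12\operatorname{tr}(AB).$$
The metric $g$ has signature $(N-1,N-1)$. We write $\mathbf P$ for the para-complex structure.

### Known results

For $N=2m+1$, Rungi and Tamburelli [RT, Theorem B] associate an equivariant minimal surface in $\mathbb H$ to each stable cyclic Higgs bundle with $L_1=K^{-1}$ and $\mu=1$. They call these surfaces *isotropic $\mathbf P$-alternating*. Under a condition on divisors, they prove that the holonomy map is an immersion. Collier–Toulisse–Wentworth [CTW] and Li–Zhang [LZ] have since proved general infinitesimal rigidity theorems for cyclic Higgs bundles and cyclic surfaces. Related surfaces in pseudo-Riemannian spaces are constructed in [CTT], [Ni] and [BDL].

All these surfaces correspond to cyclic Higgs bundles. In rank two, cyclic Higgs bundles account for every Hitchin representation [Lo, La2, La4]. In higher rank they do not. The Hitchin representations reached in [RT] form a family of dimension $(2N+2)|\chi|$, in a component of dimension $(N^2-1)|\chi|$.

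The introduction of [RT] suggests solving an asymptotic Plateau problem in $\mathbb H$ for Anosov boundary data. The difficulty is that the normal bundle of a spacelike surface is indefinite when $N>3$, so a minimal surface is a saddle point of the area. To my knowledge, no existence theorem was known for general Hitchin representations when $m\ge2$.

### New results

Call a continuous map $f:\widetilde\Sigma\to\mathbb H$ **positive** if $\operatorname{tr}(f(x)f(y))>0$ for all $x,y$. Equivalently, the line of $f(y)$ never lies in the hyperplane of $f(x)$.

Let $X$ be a conformal structure on $\Sigma$, represented by a metric $h$. The energy of an equivariant map $f$ is $\frac12\int_\Sigma\operatorname{tr}_hf^*g$. We call $f$ **minimal** if it is harmonic and $f^*g$ is a real function times $h$.

**Theorem A.** *Let $\rho:\Gamma\to\mathrm{PGL}(V)$ be strongly irreducible, and let $X$ be any conformal structure. A positive $\rho$-equivariant harmonic map $f_X:\widetilde X\to\mathbb H$ exists if and only if $\rho$ preserves a nonempty properly convex open subset of $\mathbb P(V)$. This map is unique, and it depends continuously on $(h,\rho)$ in the $C^\infty_{\rm loc}$ topology.*

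Write $\mathcal E(X)$ for the energy of $f_X$.

**Theorem B.** *Suppose that $\rho$ is strongly irreducible, preserves such a domain, and is projective Anosov. Then every $f_X$ is proper and extends continuously to $\partial\Gamma$ by the limit map of $\rho$. The function $\mathcal E$ is nonnegative and proper on Teichmüller space, and $f_X$ is minimal whenever $X$ minimizes $\mathcal E$.*

**Theorem C.** *Let $\rho:\Gamma\to\mathrm{SL}(2m+1,\mathbb R)$ be any Hitchin representation. Then Theorems A and B apply, so $\rho$ preserves a minimal surface in $\mathbb H^{2m}_\tau$ bounded by its limit curve. Moreover:*

1. *Every $f_X$ is an embedding. There is an orthogonal splitting $f_X^*T\mathbb H=\mathcal N_1\oplus\dots\oplus\mathcal N_m$ into $\mathbf P$-invariant bundles of signature $(2,2)$, with $\mathcal N_1=T\Sigma\oplus\mathbf PT\Sigma$, in which the Levi-Civita connection is tridiagonal.*
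2. *If all Hitchin differentials of $\rho$ on $X$ other than $q_{2m+1}$ vanish, then $f_X$ is the surface of [RT].*
3. *If $\rho$ is Hitchin in $\mathrm{SO}(m,m+1)$, then every $f_X$ is spacelike. It satisfies all the conditions defining an isotropic $\mathbf P$-alternating surface, except possibly superconformality. For $\rho$ in a neighbourhood of this locus in the $\mathrm{SL}(2m+1,\mathbb R)$-Hitchin component, $f_X$ is spacelike at every minimizer $X$ of $\mathcal E$.*
4. *We have $\mathcal E(X)\ge\pi m(m+1)|\chi|$. Equality holds for some $X$ if and only if $\rho$ is Fuchsian.*

For $m\ge2$, some weakening of the definition in [RT] is unavoidable, because the full definition forces a cyclic Higgs bundle [RT, §5.2]. Part 3 also extends the existence of Nie's minimal surfaces [Ni] from the cyclic locus to the whole $\mathrm{SO}(m,m+1)$-Hitchin component.

We do not prove that the minimizing $X$ is unique, or that the minimal surface is spacelike everywhere for every Hitchin representation. Our results do not cover the cyclic representations of [RT] that preserve no properly convex domain.

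The method is to minimize a convex functional built from a Perron–Frobenius eigenvalue. It is inspired by the link between extremal eigenvalues and harmonic maps to spheres [Na], and by the convexity of principal eigenvalues [DV]. Minimizing over Teichmüller space follows Schoen–Yau, Sacks–Uhlenbeck and Labourie [La3].

## 2. The harmonic map equation

A *cone* means a nonempty open convex cone whose closure contains no line. If $\rho$ preserves $\Omega=\mathbb P(C)$, we lift $\rho$ to matrices of determinant $\pm1$ that preserve $C$. Let $C^*$ be the open dual cone and $\Omega^*=\mathbb P(C^*)$. A partition of unity gives a smooth equivariant map $e:\widetilde\Sigma\to C$. Unless stated otherwise, $h$ has area one and integrals are over $\Sigma$.

Given a real 1-form $\beta$ on $\Sigma$, put $\nabla=d+\beta$ on $V$-valued maps and $\nabla=d-\beta$ on $V^*$-valued maps. In both cases put $\Delta_\beta=\operatorname{tr}_h\nabla^2$. For maps $v,\varphi$ with $\varphi(v)>0$, set
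$$M=\varphi(v),\qquad J=\varphi(\nabla v)-(\nabla\varphi)(v),\qquad f=M^{-1}v\otimes\varphi.$$
The product rule gives $M[df,f]+Jf=\nabla v\otimes\varphi-v\otimes\nabla\varphi$. Hence
$$\operatorname{div}\big(M[df,f]+Jf\big)=\Delta_\beta v\otimes\varphi-v\otimes\Delta_\beta\varphi.\tag{1}$$

The space $\mathbb H$ is a conjugacy class, so its normal space at a projector is the centralizer of that projector. Thus $f$ is harmonic exactly when
$$\operatorname{div}[df,f]=[\Delta f,f]=0.\tag{2}$$
Since $f^2=f$, we have $df=[[df,f],f]$. So (2) implies, in an orthonormal frame,
$$\Delta f=\sum_i[[\partial_if,f],\partial_if].\tag{3}$$

**Lemma 1.** *Let $\rho$ be irreducible and let $f$ be a positive equivariant harmonic map. Then a lift of $\rho$ preserves a cone $C$. Moreover $f=v\otimes\varphi$, where $v$ and $\varphi$ are equivariant, take values in $\overline C$ and $\overline{C^*}$, and satisfy*
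$$\Delta_\beta v=Wv,\qquad\Delta_\beta\varphi=W\varphi,\qquad M=1,\qquad J=0\tag{4}$$
*for some $\beta$, with $W=\operatorname{tr}_hf^*g$.*

*Proof.* Choose smooth $v,\varphi$ with $f=v\otimes\varphi$. By positivity and connectedness, $\varphi(x)(v(y))>0$ for all $x,y$. By irreducibility, the images of $v$ and $\varphi$ span $V$ and $V^*$. Hence the positive combinations of values of $v$ have as interior a cone $C$, and $\mathbb P(C)$ is invariant.

Replace $v$ by its positive multiple $fe$, which is equivariant, and rescale $\varphi$ so that $M=1$. Put $\beta=-\varphi(dv)$. Then $\varphi(\nabla v)=0=(\nabla\varphi)(v)$, so $J=0$. Equations (1) and (2) give (4) for some function $W$. Finally,
$$W=\varphi(\Delta_\beta v)=-\sum_i(\nabla_i\varphi)(\nabla_iv)=\operatorname{tr}_hf^*g.\qquad\square$$

This proves the necessity in Theorem A.

## 3. The principal eigenvalue and uniqueness

Let $\rho$ be irreducible and preserve $C$. We will apply the maximum principle on the compact space
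$$\mathcal Z=\big(\widetilde\Sigma\times\mathbb P(\overline{C^*})\big)/\Gamma.$$
Fix $0<\alpha<1$. Let $\mathcal B$ be the Banach space of pairs $(\beta,W)$, where $\beta$ is a $C^{1,\alpha}$ 1-form and $W$ is a $C^\alpha$ function on $\Sigma$. Put $L=\Delta_\beta-W$.

We use the Krein–Rutman theorem [De, §19] in the following form. Suppose that a compact operator sends every nonzero element of a closed pointed convex cone into the interior of that cone. Then its spectral radius is a positive, algebraically simple eigenvalue with an eigenvector in the interior. No other eigenvalue has an eigenvector in the cone.

**Lemma 2.** *On equivariant $V$-valued maps, $L$ has a largest real eigenvalue $\lambda=\lambda(\beta,W)$. It is algebraically simple, and it has an eigenvector $v$ with values in $C$. Every eigenvector with values in $\overline C$ is a multiple of $v$.*

*The same holds on $V^*$-valued maps, with the same $\lambda$ and an eigenvector $\varphi$ with values in $C^*$. The number $\lambda$ depends smoothly on the coefficients of $L$. With the normalization $\int M=1$,*
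$$d\lambda(\dot\beta,\dot W)=\int(\dot\beta\cdot J-\dot WM).\tag{5}$$

*Proof.* Take $\kappa$ so large that $(\kappa-L)e$ has values in $C$. Suppose that $s$ is equivariant and that $(\kappa-L)s$ has values in $\overline C$. Let $a$ be the minimum of $\psi(s)/\psi(e)$ on $\mathcal Z$, attained at $(x_0,\psi)$.

The function $u=\psi(s-ae)$ is nonnegative and vanishes at $x_0$, so $(\kappa-L)u(x_0)\le0$. If $a<0$, then $(\kappa-L)u>0$ everywhere, a contradiction. If $a=0$, the strong maximum principle gives $\psi(s)\equiv0$. The values of $s$ then span a proper invariant subspace, so $s=0$.

Thus either $s=0$ or $s$ has values in $C$. Applying this to $\pm s$ shows that $\kappa-L$ is injective. It has index zero, so it is invertible. Its inverse is compact on $C^\alpha$ sections and satisfies the Krein–Rutman hypothesis. Since $\kappa$ can be arbitrarily large, the first assertions follow.

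The same argument applies to $V^*$. The two eigenvalues agree because $\int\varphi(Lv)=\int(L\varphi)(v)$ and $M>0$.

By simplicity and the implicit function theorem, $(\lambda,v)$ continues smoothly when $L$ is perturbed. The continued eigenvector still has values in $C$. Finally $\dot\lambda=\int\varphi(\dot Lv)$, and (5) follows from
$$\int\varphi(Lv)=-\int\big(h^{ij}(\nabla_i\varphi)(\nabla_jv)+WM\big).\qquad\square\tag{6}$$

For $0\ne\psi\in\overline{C^*}$, put $\theta_\psi=d\log\psi(v)+\beta$. The eigenvalue equation gives
$$\operatorname{div}\theta_\psi+|\theta_\psi|^2=W+\lambda.\tag{7}$$
For any $\psi'\in V^*$, the quotient $u=\psi'(v)/\psi(v)$ satisfies
$$\Delta u+2\theta_\psi\cdot du=0.\tag{8}$$

**Lemma 3.** *The function $\lambda$ is convex on $\mathcal B$. If it vanishes on the segment from $(\beta_0,W_0)$ to $(\beta_1,W_1)$, then $W_0=W_1$ and $\beta_1-\beta_0$ is exact.*

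*Proof.* Since $\lambda(\beta,W+c)=\lambda(\beta,W)-c$, we may assume that $\lambda$ vanishes at both endpoints. Denote the data along the segment by $\lambda_t$, $v_t$ and $\theta_t$. The function
$$u(x,\psi)=\log\psi(v_{1/2})-\tfrac12\log\psi(v_0)-\tfrac12\log\psi(v_1)$$
is well defined and continuous on $\mathcal Z$. We have $\theta_{1/2}=\frac12(\theta_0+\theta_1)+du$. So (7) gives, for each fixed $\psi$,
$$\Delta u+(\theta_0+\theta_1+du)\cdot du=\lambda_{1/2}+\tfrac14|\theta_1-\theta_0|^2.$$
Evaluating at a maximum point $(x_0,\psi)$ of $u$ gives $\lambda_{1/2}\le0$. This proves midpoint convexity, and hence convexity.

Suppose that $\lambda_{1/2}=0$. By the strong maximum principle, $u(\cdot,\psi)$ is constant, so $\theta_0=\theta_1$ for this $\psi$. Then $W_0=W_1$ by (7). Also $\beta_1-\beta_0=dw$, where $w=\log(\psi(v_0)/\psi(v_1))$. The function $w$ is bounded on $\widetilde\Sigma$, because $\mathcal Z$ is compact. So the periods of $dw$ vanish, and $w$ descends to $\Sigma$. $\square$

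Define the convex functional
$$\mathcal F(\beta,W)=\lambda(\beta,W)+\int W.$$
By (5), its critical points are the pairs for which $M=1$ and $J=0$. By Lemmas 1 and 2, a positive harmonic map gives a critical point with $\lambda=0$. Its energy is therefore $\frac12\min\mathcal F$.

**Proof of uniqueness in Theorem A.** Let $f_0,f_1$ be positive harmonic maps. The two lifts of $\rho$ given by Lemma 1 differ by a character $\Gamma\to\{\pm1\}$. They agree on a cover of degree at most two, on which $\rho$ is still irreducible. We work on that cover.

The function $\lambda$ does not depend on the cone, since it is the largest real eigenvalue. Both pairs $(\beta_i,W_i)$ minimize $\mathcal F$. So $\lambda$ is affine on the segment joining them, and therefore vanishes there. By Lemma 3, $W_0=W_1$ and $\beta_1=\beta_0+dw$.

Then $e^wv_1$ and $e^{-w}\varphi_1$ are principal eigenvectors for $(\beta_0,W_0)$. Simplicity gives $f_0=f_1$. $\square$

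## 4. Existence and continuous dependence

For the principal eigenvectors of any $(\beta,W)\in\mathcal B$, define functions on $\Sigma$ by
$$\Theta=\max_{0\ne\psi\in\overline{C^*}}\frac{|\psi(\nabla v)|}{\psi(v)},\qquad\Theta^*=\max_{0\ne w\in\overline C}\frac{|(\nabla\varphi)(w)|}{\varphi(w)}.$$

**Lemma 4.** *Both $\int\Theta^2$ and $\int(\Theta^*)^2$ are at most $4^N\mathcal F(\beta,W)$. In particular $\mathcal F\ge0$.*

*Proof.* We use the Koszul–Vinberg potential
$$U(v)=-\tfrac1N\log\int_{C^*}e^{-\psi(v)}\,d\psi,\qquad G=-\operatorname{Hess}U.$$
It is $\rho$-invariant and satisfies $U(tv)=U(v)+\log t$. Hence $dU_v(v)=1$ and $G_v(v,\cdot)=dU_v$. It follows that
$$\operatorname{div}\big(dU_v(\nabla v)\big)=W+\lambda-\sum_iG_v(\nabla_iv,\nabla_iv).$$
Integrating gives $\mathcal F=\int\sum_iG_v(\nabla_iv,\nabla_iv)$.

For $a\in V$, the number $NG_v(a,a)$ is the variance of $\psi(a)$ for the probability measure proportional to $e^{-\psi(v)}d\psi$. Write $\psi=r\psi'$, with $\psi'$ in the convex body $B=\{\psi'\in\overline{C^*}:\psi'(v)=1\}$. Then $r$ and $\psi'$ are independent, $r$ has variance $N$, and $\psi'$ is uniform on $B$. So $G_v(a,a)$ is at least the mean of $\psi'(a)^2$ over $B$.

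Let $\psi_0$ maximize $|\psi'(a)|$ on $B$. The subset $\frac34\psi_0+\frac14B$ has relative volume $4^{1-N}$, and on it $|\psi'(a)|\ge\frac12|\psi_0(a)|$. Thus $G_v(a,a)\ge4^{-N}\psi_0(a)^2$. This proves the bound for $\Theta$. The bound for $\Theta^*$ is dual. $\square$

We normalize the Hilbert distance on $\Omega$ as
$$d_\Omega(p,p')=\max_{\psi,\psi'\in\overline{C^*}\setminus0}\log\frac{\psi(p)\psi'(p')}{\psi(p')\psi'(p)}.$$
Since $d\log(\psi(v)/\psi'(v))=\theta_\psi-\theta_{\psi'}$, every path $c$ from $x$ to $y$ satisfies
$$d_\Omega([v(x)],[v(y)])\le2\int_c\Theta.\tag{9}$$

**Lemma 5.** *Let $h_k\to h$ smoothly and $\rho_k\to\rho$. Assume that all these representations are irreducible and that $\rho_k$ preserves a cone $C_k$. Let $f_k=M_k^{-1}v_k\otimes\varphi_k$ come from the principal eigenvectors of pairs $(\beta_k,W_k)$ on which $\mathcal F$ is bounded. Then a subsequence of $f_k$ converges locally uniformly, and weakly in $W^{1,2}_{\rm loc}$, to a positive $\rho$-equivariant map.*

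*Proof.* After passing to a subsequence, the sets $\overline{C_k}$ converge to a closed convex invariant set of rays, which is neither $0$ nor $V$. Its span and its largest linear subspace are invariant. So it is the closure of a cone $C$. The dual cones converge to $\overline{C^*}$.

By Lemma 4 and the Courant–Lebesgue argument, for each small $\delta$ and each point there is a circle about that point, of radius between $\delta$ and $\sqrt\delta$, on which
$$\int\Theta_k\le\text{const}\cdot|\log\delta|^{-1/2}.$$
By (8), the ratios $\psi(v_k)/\psi'(v_k)$ attain their extrema over the enclosed disc on this circle. Together with (9), this shows that the maps $[v_k]$ are uniformly equicontinuous for the metrics $d_{\Omega_k}$.

We claim that on a compact subset of $\widetilde\Sigma$ these maps eventually stay in a compact subset of $\Omega$. Otherwise there are points $x_k$ in a compact set and unit vectors $p_k\in\mathbb R_+v_k(x_k)$ with $p_k\to p\in\partial C$. Choose $0\ne\psi\in\overline{C^*}$ with $\psi(p)=0$, and choose $\psi'\in C^*$. Approximate them by $\psi_k,\psi_k'\in\overline{C_k^*}$.

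For each $\gamma\in\Gamma$, equicontinuity bounds $d_{\Omega_k}(p_k,\rho_k(\gamma)p_k)$. Hence
$$\frac{\psi_k(\rho_k(\gamma)p_k)}{\psi_k'(\rho_k(\gamma)p_k)}\le c_\gamma\frac{\psi_k(p_k)}{\psi_k'(p_k)}\longrightarrow0.$$
So $\psi$ vanishes on the orbit of $p$. This contradicts irreducibility and proves the claim.

The same arguments apply to $[\varphi_k]$. On compact subsets of $\Omega$ and $\Omega^*$, the Hilbert metrics of $\Omega_k$ and $\Omega_k^*$ are uniformly comparable to fixed Riemannian metrics. Arzelà–Ascoli therefore gives a locally uniform limit with values in $\Omega\times\Omega^*$, and such a map is positive. Locally $|df_k|\le\text{const}\cdot(\Theta_k+\Theta_k^*)$, which gives the weak convergence. $\square$

**Proof of existence in Theorem A.** The functional $\mathcal F$ is $C^1$ and bounded below. Ekeland's variational principle gives a minimizing sequence along which $d\mathcal F\to0$ in $\mathcal B^*$. Normalize $\int M_k=1$. By (5), $M_k\to1$ and $J_k\to0$ as distributions. Let $f$ be a limit given by Lemma 5.

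By the definitions of $\Theta_k$ and $\Theta_k^*$,
$$|d\log M_k|\le\Theta_k+\Theta_k^*,\qquad|J_k/M_k|\le\Theta_k+\Theta_k^*.$$
So both quantities are bounded in $L^2$. Jensen's inequality gives $\int\log M_k\le0$. The Moser–Trudinger inequality then bounds $M_k$ in $L^6$. Hence $dM_k=M_k\,d\log M_k$ is bounded in $L^{3/2}$. By Rellich's theorem, $M_k\to1$ strongly in $L^2$. Since $J_k\to0$ as distributions, it follows that $J_k/M_k\rightharpoonup0$ in $L^2$.

The eigenvectors $v_k$ and $\varphi_k$ have the same eigenvalue. So (1) gives
$$\operatorname{div}\Big(M_k\big([df_k,f_k]+(J_k/M_k)f_k\big)\Big)=0.$$
The inner bracket converges weakly in $L^2_{\rm loc}$ to $[df,f]$. Thus $f$ solves (2), and hence (3), weakly.

A continuous $W^{1,2}$ solution of a system $\Delta f=A(x,f)(df,df)$ with smooth $A$ is smooth [Gi, Ch. VI]. So $f$ is a positive harmonic map. $\square$

**Proof of continuity in Theorem A.** Let $(h_k,\rho_k)\to(h,\rho)$, and let $f_k$ be the corresponding harmonic maps. Pass to a subsequence along which the lifts and the cones converge. For $(\beta,W)=(0,0)$, the constant $\kappa$ in Lemma 2 can be chosen independently of $k$. So $\min\mathcal F_k\le\lambda_k(0,0)<\kappa$. By Lemma 5, a further subsequence converges locally uniformly to a positive map.

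The gradients $df_k$ are locally bounded. Otherwise the usual rescaling would give solutions of (3) on the unit disc with $|df_k|\le2$ and $|df_k(0)|=1$. By elliptic estimates these would subconverge in $C^1$. The limit would be constant by equicontinuity, which is impossible.

Elliptic estimates now give smooth convergence. The limit is $f_X$ by uniqueness. This completes the proof of Theorem A. $\square$

## 5. Proof of Theorem B

We use the following properties of a projective Anosov representation [La1, GW].

- There are equivariant Hölder limit maps $\xi:\partial\Gamma\to\mathbb P(V)$ and $\xi^*:\partial\Gamma\to\mathbb P(V^*)$, with $\xi(t)\subset\ker\xi^*(t)$.
- If $\gamma_k\to t$ and $\gamma_k^{-1}\to t'$, then $\rho(\gamma_k)\to\xi(t)$ locally uniformly off $\ker\xi^*(t')$. The dual statement also holds.
- Let $\ell_\rho(\gamma)$ be the logarithm of the ratio of the largest and smallest eigenvalue moduli of $\rho(\gamma)$. For a fixed hyperbolic structure $X_0$, we have $\ell_\rho\ge a\,\ell_{X_0}$, with $a>0$ locally uniform in $\rho$.

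**Boundary values.** The second property shows that $\xi$ and $\xi^*$ take values in $\overline\Omega$ and $\overline{\Omega^*}$. In particular, no hyperplane $\ker\xi^*(t')$ meets $\Omega$.

If $x_k\to t\in\partial\Gamma$, write $x_k=\gamma_ky_k$ with $y_k$ in a compact set. The second property gives $[v(x_k)]\to\xi(t)$, and dually $[\varphi(x_k)]\to\xi^*(t)$. The limit pair is incident, so it lies outside $\mathbb H$. Hence $f_X$ is proper.

**Properness of the energy.** Taking $\psi,\psi'$ to be the values of $\xi^*$ at the fixed points of $\gamma$ shows that $d_\Omega(p,\rho(\gamma)p)\ge\ell_\rho(\gamma)$ for every $p\in\Omega$.

Let $\gamma$ be simple, and consider an annulus in $X$ with core $\gamma$ and modulus $r$. Apply (9) and Cauchy–Schwarz to its circles. With Lemma 4, this gives
$$r\,\ell_\rho(\gamma)^2\le4\int\Theta^2\le2\cdot4^{N+1}\mathcal E(X).$$
The supremum of $r$ is the reciprocal of the extremal length $\operatorname{Ext}_X(\gamma)$. Also $\operatorname{Ext}_{X_0}\le\text{const}\cdot\ell_{X_0}^2$, by compactness of the space of projective measured foliations. Kerckhoff's formula [Ke] for the Teichmüller distance now gives
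$$e^{2d_T(X,X_0)}=\sup_\gamma\frac{\operatorname{Ext}_{X_0}(\gamma)}{\operatorname{Ext}_X(\gamma)}\le c\,\mathcal E(X),\tag{10}$$
with $c$ locally uniform in $\rho$. The function $\mathcal E$ is continuous by Theorem A. It is therefore proper and attains its minimum.

**Conformality.** Let $X=[h]$ be a minimizer, with data $(\beta,W)$. Let $h_t$ be any variation of $h$ with fixed area form. Then
$$\mathcal F_{h_t}(\beta,W)\ge2\mathcal E([h_t])\ge2\mathcal E(X)=\mathcal F_h(\beta,W).$$
Differentiating at $t=0$ and using (6) gives $\int\dot h^{ij}(f_X^*g)_{ij}=0$. This holds for every trace-free $\dot h$, so $f_X^*g=\frac12Wh$. $\square$

## 6. Proof of Theorem C

A *Frenet curve* is a continuous map $t\mapsto(\xi^k(t))_k$ from a circle to the full flags of $V$ with the following two properties. For distinct points $t_i$ and $n=\sum n_i\le N$, the sum $\sum\xi^{n_i}(t_i)$ is direct. This sum tends to $\xi^n(t)$ when all $t_i\to t$.

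We use three known results.

- A Hitchin representation is irreducible and projective Anosov. It has a Frenet curve with $\xi^1=\xi$ and $\xi^{N-1}=\ker\xi^*$. Its nontrivial elements have real eigenvalues of distinct moduli [La1].
- The dual of any Frenet curve is Frenet [Gu]. In particular, $\xi^{N-1}(t')\cap\xi^{N-1}(t'')\to\xi^{N-2}(t)$ when distinct points $t',t''$ tend to $t$.
- For odd $N$, a Hitchin representation preserves a properly convex domain [DGK, Zi].

The restriction of a Hitchin representation to a finite-index subgroup is Hitchin. So $\rho$ is strongly irreducible, and Theorems A and B apply.

The eigenvalues of $\rho(\gamma)\in\mathrm{SL}(2m+1,\mathbb R)$ are positive, by deformation to the Fuchsian case. Since the attracting lines lie in $\overline\Omega$, the representation $\rho$ itself preserves the cone $C$.

### Two zero counts

The first lemma adapts Sylvester's classical bound on the real zeros of a sum of powers of linear forms.

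**Lemma 6.** *Let $\xi$ be a Frenet curve in $\mathbb R^N$, and let $1\le r\le N-1$. A nonzero vector $w\in\xi^1(s_1)+\dots+\xi^1(s_r)$ lies in $\xi^{N-1}(t)$ for at most $r$ values of $t$.*

*Proof.* We use induction on $r$. If $w\in\xi^1(s_1)$, then only $t=s_1$ is possible. This settles $r=1$, and lets us assume that $w\notin\xi^1(s_1)$.

In $V/\xi^1(s_1)$, let $\bar\xi^k(t)$ be the image of $\xi^k(t)$ for $t\ne s_1$. Let $\bar\xi^k(s_1)$ be the image of $\xi^{k+1}(s_1)$. Both Frenet properties pass directly to $\bar\xi$. The image $\bar w\ne0$ lies in the span of $r-1$ points of $\bar\xi^1$.

Let $w_1$ span $\xi^1(s_1)$. On the interval $t\ne s_1$, consider the continuous function
$$T(t)=\xi^*(t)(w)\big/\xi^*(t)(w_1).$$
Strictly between any two zeros of $T$ there is a local extremum $t_0$. So there are distinct points $t',t''$, arbitrarily close to $t_0$, with $T(t')=T(t'')$. For these points,
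$$w-T(t')w_1\in\xi^{N-1}(t')\cap\xi^{N-1}(t'').$$
Passing to the limit gives $\bar w\in\bar\xi^{N-2}(t_0)$. Also, $w\in\xi^{N-1}(s_1)$ implies $\bar w\in\bar\xi^{N-2}(s_1)$.

Thus $r+1$ values of $t$ for $w$ would give $r$ values for $\bar w$, contrary to the induction hypothesis. $\square$

Write $f_X=v\otimes\varphi$ as in (4). Let $F_k(x)\subset V$ and $F_k^*(x)\subset V^*$ be the spans of the derivatives of order at most $k$ of $v$ and of $\varphi$ at $x$. The next lemma is Radó's nodal argument.

**Lemma 7.** *If $0\ne\psi\in V^*$ annihilates $F_k(x)$, then $\psi$ vanishes on $\xi(t)$ for at least $2k+2$ values of $t$. If $0\ne w\in V$ annihilates $F^*_k(x)$, then $w\in\xi^{N-1}(t)$ for at least $2k+2$ values of $t$.*

*Proof.* The two statements are dual, so we prove the first. Fix $\psi_0\in C^*$ and put $u_\psi=\psi(v)/\psi_0(v)$. By Theorem B, this function is continuous on the closed disc $\widetilde\Sigma\cup\partial\Gamma$. It solves (8), and it is not identically zero, by irreducibility.

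By unique continuation, $u_\psi$ vanishes at $x$ to a finite order $d\ge k+1$. Its leading term is a harmonic polynomial. So there are $2d$ short radial segments from $x$ on which $u_\psi$ is alternately positive and negative.

By the maximum principle, each segment lies in a component of $\{u_\psi\ne0\}$ that meets the boundary circle. These components are distinct. Otherwise two segments of the same sign, say positive, would extend to a Jordan curve through $x$ on which $u_\psi\ge0$. That curve would enclose part of a negative segment, contrary to the minimum principle.

We obtain $2d$ arcs from $x$ to the circle, disjoint except at $x$, with alternating signs. Their endpoints occur in the same cyclic order. So $u_\psi$ has at least $2d$ zeros on the circle. $\square$

### Part 1

By (4), $\Delta v\in F_1$. So, modulo $F_{k-1}$, the space $F_k$ is spanned by the real and imaginary parts of $\partial_z^kv$.

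A nonzero linear form vanishes at no more than $2m$ points of $\xi$. Lemma 7 therefore gives $F_m=V$. It follows that $\dim F_k=2k+1$ for $0\le k\le m$. Likewise $\dim F_k^*=2k+1$.

We claim that
$$\text{every nonzero }\psi\in F_k^*(y)\text{ vanishes at no more than }2k\text{ points of }\xi.\tag{11}$$
This is already known for $k=m$. For $k<m$, suppose that $\psi$ vanishes at $2k+1$ points, and let $S$ be their span. The pairing between the $(2k+1)$-dimensional spaces $F^*_k(y)$ and $S$ is then degenerate. So some nonzero $w\in S$ annihilates $F_k^*(y)$. Lemmas 6 and 7 give contradictory counts for $w$, which proves (11).

By (11) and Lemma 7, the pairing $F_k^*(y)\times F_k(x)\to\mathbb R$ is nondegenerate for all $x,y$.

**The splitting.** Put $E_0=\mathbb Rv$ and $E_0^*=\mathbb R\varphi$. For $k\ge1$, put
$$E_k=F_k\cap\operatorname{Ann}F^*_{k-1},\qquad E_k^*=F_k^*\cap\operatorname{Ann}F_{k-1}.$$
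By nondegeneracy, these bundles have rank two and give dual splittings $V=\bigoplus E_k$ and $V^*=\bigoplus E_k^*$.

Differentiation sends sections of $F_k$ into $F_{k+1}$, and sections of $\operatorname{Ann}F^*_{k-1}$ into $\operatorname{Ann}F^*_{k-2}$. So it sends sections of $E_k$ into $E_{k-1}\oplus E_k\oplus E_{k+1}$. The same holds for $E_k^*$.

A tangent vector to $\mathbb H$ at $f_X$ has the form $a\otimes\varphi+v\otimes b$, where $\varphi(a)=b(v)=0$. Its squared length is $-b(a)$, and $\mathbf P(a,b)=(a,-b)$. The Levi-Civita connection is the projection of $(\nabla a,\nabla b)$. So the bundles $\mathcal N_k=E_k\oplus E_k^*$ have the stated properties.

**Embedding.** Since $\dim F_1=3$, the map $[v]$ is an immersion. Suppose that $[v(x)]=[v(y)]$ with $x\ne y$. Let $\psi$ range over the nonzero vectors of the plane $E_1^*(x)$. Then $u_\psi$ vanishes at both $x$ and $y$.

By (11) and Lemma 7, every zero of $u_\psi$ is regular. The maximum principle excludes closed nodal curves. So the zero set is a disjoint union of properly embedded lines.

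On the boundary circle, $\{u_\psi\ne0\}$ consists of at most two arcs. Each component of $\{u_\psi\ne0\}$ in the closed disc contains one of these arcs. So there are at most two components, and the zero set in $\widetilde\Sigma$ is a single line.

Orient this line as the boundary of $\{u_\psi>0\}$. Whether $x$ precedes $y$ is locally constant in $\psi$, because a compact arc of regular zeros persists under perturbation. But the order is reversed by $\psi\mapsto-\psi$, and a punctured plane is connected. This contradiction proves injectivity. Since $f_X$ is proper, it is an embedding.

### Part 2

Write the flat connection as $D_H+\Psi$. Here $D_H$ preserves the harmonic metric $H$, and $\Psi$ is the sum of the Higgs field and its adjoint. The surface of [RT] is $v\otimes H(v,\cdot)$, where $v$ is the unit section of the summand $\mathcal O_X$. It satisfies (4) with $\beta=0$ [RT, §4.3].

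In the notation of [RT], and with $\|\eta_1\|=1$, the operator $\sum_i\Psi_i^2$ acts by $W$ on $\mathcal O_X$ and by
$$\tfrac12W\big(\|\eta_k\|^2+\|\eta_{k+1}\|^2\big)$$
on $L_k^{\pm1}$. For cyclic Hitchin bundles, the estimate of Dai–Li gives $\|\eta_k\|\le1$ for all $k$ ([DL]; see also [RT, §3.3]). Hence every real section $s$ satisfies
$$\int H\big((\Delta-W)s,s\big)=\int\big(-|D_Hs|^2+|\Psi s|^2-W|s|^2\big)\le0.$$
So $0$ is the largest real eigenvalue of $\Delta-W$. By Lemma 2, $v$ and $H(v,\cdot)$ take values in $\pm C$ and $\pm C^*$. The surface is therefore positive, and it equals $f_X$ by uniqueness.

### Part 3

Let $Q$ be the invariant quadratic form. The $Q$-adjoint of $f_X$ is again a positive equivariant harmonic map, so it equals $f_X$. After rescaling $v$ and choosing the sign of $Q$, we have $\varphi=Q(v,\cdot)$ and $\beta=0$. The bundles $E_k$ are then $Q$-orthogonal and nondegenerate.

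By the continuity in Theorem A, the signature of $Q$ on $E_k$ does not change when $(h,\rho)$ is deformed to a Fuchsian representation with its uniformizing metric. There, by part 2, $E_k$ is the plane of weights $\pm k$ for the rotation group, and $(-1)^kQ$ is positive definite on it. So $(-1)^kQ$ is positive definite on $E_k$ in general.

For $1\le k\le m$, set
$$\mathscr L_k=\{(a,Q(a,\cdot)):a\in E_k\},\qquad\mathscr L_{2m+1-k}=\mathbf P\mathscr L_k.$$
These rank-two bundles are mutually orthogonal, and each is isotropic for $g(\cdot,\mathbf P\cdot)$. The metric is positive definite on $\mathscr L_j$ for odd $j$ and negative definite for even $j$. We have $\mathscr L_1=T\Sigma$, and the connection is tridiagonal. These are the conditions of [RT, Definitions 3.1 and 3.3] other than superconformality.

Now let $\rho_k\to\rho$ in the $\mathrm{SL}(2m+1,\mathbb R)$-Hitchin component, and let $X_k$ minimize the energy of $\rho_k$. These minima are at most the energies at $X_0$, which are bounded. By (10), a subsequence of $X_k$ converges. By Theorem A, the maps $f_{X_k}$ then converge smoothly to a spacelike map. So they are spacelike for large $k$. This gives the required neighbourhood.

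### Part 4

The energy is conformally invariant, so we may use the hyperbolic metric of $X$. Identify $(x,t)\in\widetilde\Sigma\times\partial\Gamma$ with the unit vector $Z$ at $x$ pointing away from $t$. The Liouville probability measure $\nu$ on $T^1X$ is proportional to $e^{-b_t(x)}dA\,dt$, where $b_t$ is the Busemann function with gradient $Z$.

Put
$$\theta=d\log\xi^*(t)(v)+\beta,\qquad\theta^*=d\log\varphi(\xi(t))-\beta.$$
The 1-form $\int\theta\,e^{-b_t}dt$ descends to $\Sigma$, so its divergence has integral zero. This says that $\int\operatorname{div}\theta\,d\nu=\int\theta(Z)\,d\nu$. The same holds for $\theta^*$.

Set $R=\frac12(\theta+\theta^*)(Z)$ and $\Lambda=\int R\,d\nu$. Average (7) with its dual, integrate, and apply Cauchy–Schwarz. This gives
$$\frac{\mathcal E(X)}{\pi|\chi|}=\int W\,d\nu\ge\Lambda+\Lambda^2.\tag{12}$$

The function $R$ is Hölder, and its integral over the closed geodesic $\gamma$ is $\frac12\ell_\rho(\gamma)$. Let $\delta_\rho$ be the exponential growth rate of closed geodesics counted by these periods. Potrie and Sambarino prove that $\delta_\rho\le2/(N-1)=1/m$, with equality only if $\rho$ is Fuchsian [PS, §1.1].

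The pressure of $-\delta_\rho R$ is zero [PS, §2], and $\nu$ has entropy one. So the variational principle gives $1-\delta_\rho\Lambda\le0$. Hence $\Lambda\ge m$, with strict inequality unless $\rho$ is Fuchsian. By (12), $\mathcal E(X)\ge\pi m(m+1)|\chi|$, again strictly unless $\rho$ is Fuchsian.

Finally, let $\rho$ be Fuchsian and let $X$ be its uniformizing structure. By part 2, $v$ is the orbit map of the rotation-invariant vector of $\operatorname{Sym}^{2m}\mathbb R^2$. The Casimir operator gives $\Delta v=m(m+1)v$, so equality holds. $\square$
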